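# Möbius monotone strong stationary duality by drawing an upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorek and Szekli proved that a Markov chain on a finite poset has an explicit strong stationary dual if its initial density and its time reversal are Möbius monotone. We prove this with one sampling step: draw a state above the current one, using the weights supplied by the hypothesis. The normalizing constant cancels, and the duality relations become the law of total probability. Repeating the step constructs the sharp strong stationary time, without appeal to the Diaconis–Fill coupling theorem.

## 1. The theorem

Let $(E,\le)$ be a finite poset with a unique maximal element $t$, so that $x\le t$ for all $x$. Let $(X_n)$ be an ergodic Markov chain on $E$ with initial law $\nu$, transition matrix $P$ and stationary law $\pi>0$. Its time reversal is $\overleftarrow P(x,u)=\pi(u)P(u,x)/\pi(x)$. Put

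$$
{\downarrow}z=\{x:x\le z\},\qquad H(z)=\pi({\downarrow}z),\qquad
\Lambda(z,x)=\pi_z(x)=\frac{\pi(x)\mathbf 1\{x\le z\}}{H(z)} .
$$

Thus $\pi_z$ is $\pi$ conditioned on ${\downarrow}z$, and $\pi_t=\pi$.

Let $C(x,z)=\mathbf 1\{x\le z\}$. The Möbius function is, by definition, $\mu=C^{-1}$. For $f:E\to\mathbb R$, call $\hat f=C^{-1}f$ the *weights* of $f$. In other words, $\hat f(z)=\sum_{x\ge z}\mu(z,x)f(x)$ is the unique function such that

$$
f(x)=\sum_{z\ge x}\hat f(z)\qquad\text{for all }x. \tag{1}
$$

The function $f$ is *Möbius monotone* if $\hat f\ge0$. A transition matrix $Q$ is *Möbius monotone* if $C^{-1}QC\ge 0$. Since column $y$ of $QC$ is the function $Q(\cdot,{\downarrow}y)$, this says that each of these functions is Möbius monotone. These are the notions called ${\downarrow}$-Möbius monotone in [1].

As in [1], a *strong stationary dual with link $\Lambda$* is a Markov chain $(\nu^*,P^*)$ on $E$, with $t$ absorbing, such that

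$$
\nu=\nu^*\Lambda,\qquad \Lambda P=P^*\Lambda. \tag{2}
$$

**Theorem** (Lorek and Szekli [1, Theorem 3.1]). *Suppose that $g=\nu/\pi$ and $\overleftarrow P$ are Möbius monotone. Then there is exactly one strong stationary dual with link $\Lambda$, namely*

$$
\nu^*(z)=H(z)\sum_{x\ge z}\mu(z,x)g(x),\qquad
P^*(y,z)=\frac{H(z)}{H(y)}\sum_{x\ge z}\mu(z,x)\overleftarrow P(x,{\downarrow}y). \tag{3}
$$

The matrix formulas also listed in [1] are (2) and (3) in other notation. The ${\uparrow}$-version is the same theorem for the reversed order.

## 2. Previous proofs and what is new

Diaconis and Fill [2, Theorem 4.6] proved the theorem for total orders. I know of three proofs for posets.

1. **The original proof** [1] expands each relation in (2) entry by entry and solves it by Möbius inversion. It then checks that the solutions are nonnegative and normalized.

2. **The matrix proof** of Lorek [3, §3] is the shortest. It factors $\Lambda=\operatorname{diag}(H)^{-1}C^T\operatorname{diag}(\pi)$ and expands $\Lambda P\Lambda^{-1}$ as a product of seven matrices. It then regroups the product as the transpose of a diagonal conjugate of $C^{-1}\overleftarrow PC$. This gives what [3] calls the main part of the theorem. The checks of the initial law, the row sums and the absorbing state are left to the reader.

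3. **The Siegmund route** forms the Siegmund dual of $\overleftarrow P$ (see [4]), shows that $H$ is harmonic for it, and takes the Doob transform. The last two steps are Theorem 5.5 of [2], as generalized by Huillet and Martínez [5, §3].

All three treat (2) as an algebraic problem. The conclusion that the absorption time of the dual is a strong stationary time is then imported from the coupling construction in [2, §2.4].

**What is new here is the proof, which reverses this order.** The general coupling of [2] needs a solution of (2) as input. For this link, the coupling step can be written down directly from the hypotheses, and it yields (2) as output. This has the following consequences.

- One lemma, with a one-line computation, handles both the initial law and the transitions.
- The link is never factored or inverted, and there is no Siegmund dual or Doob transform. The matrix $C^{-1}$ enters only through (1), which restates the definition of $\mu$.
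- No normalization has to be checked, because $\nu^*$ and the rows of $P^*$ arise as laws of random variables.
- The same lemma gives the strong stationary time and its sharpness, so no duality theory is quoted.

The statements proved below are known, and the coupling obtained is that of [2] for this link. The earlier algebra was already short, and by uniqueness every proof reaches the same formulas. The saving is that a single step replaces both that algebra and the separate coupling theorem.

The sampling step is a poset version of a classical idea: Khinchine's representation of a decreasing density as a mixture of uniform ones. The same idea underlies slice sampling [6] and evolving sets [7].

## 3. The proof

To *draw above $x$ with weights $w\ge0$* means to choose a state $z\ge x$ with probability proportional to $w(z)$.

**Lemma.** *Let $X$ have law $\pi(x)f(x)$, where $\hat f\ge0$. Draw $Z$ above $X$ with weights $\hat f$. Then $Z$ has law $H\hat f$, and given $Z=z$, $X$ has law $\pi_z$.*

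*Proof.* By (1), the total weight above $x$ is $f(x)$. Since $f(X)>0$ almost surely, the draw is well defined, and

$$
\Pr(X=x,\,Z=z)=\pi(x)f(x)\cdot\frac{\hat f(z)\mathbf 1\{x\le z\}}{f(x)}=H(z)\hat f(z)\cdot\pi_z(x).
$$

If $f(x)=0$, the two outer expressions are both zero, again by (1). As $\pi_z$ is a probability law, both claims follow. ∎

**Proof of the Theorem.** With respect to $\pi$, the law $\nu$ has density $g$, and the law $\pi_yP$ has density

$$
g_y(x)=\sum_{u\le y}\frac{\pi(u)P(u,x)}{H(y)\,\pi(x)}=\frac{\overleftarrow P(x,{\downarrow}y)}{H(y)} .
$$

By hypothesis these densities have nonnegative weights, so the Lemma applies to each. The resulting laws of $Z$ are $\nu^*=H\hat g$ and $P^*(y,\cdot)=H\hat g_y$, which is (3). The law of total probability gives

$$
\nu=\sum_z\nu^*(z)\,\pi_z,\qquad \pi_yP=\sum_zP^*(y,z)\,\pi_z ,
$$

which is (2).

The mixture coefficients are unique: dividing $\pi f=\sum_z m(z)\pi_z$ by $\pi$ and comparing with (1) gives $m=H\hat f$. Hence the dual is unique. For the same reason, $\pi_tP=\pi_t$ forces $P^*(t,t)=1$. ∎

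This completes the proof at full strength. The uniqueness step also shows that both hypotheses are necessary, since $m\ge0$ forces $\hat f\ge0$.

## 4. The same step gives the strong stationary time

This section is not needed for the Theorem. It proves the probabilistic consequences that [1] and [3] quote from [2].

Keep the hypotheses of the Theorem. Run $(X_n)$ and, using fresh independent randomness each time,

- draw $X_0^*$ above $X_0$ with weights $\hat g$;
- if $X_n^*=y$, draw $X_{n+1}^*$ above $X_{n+1}$ with weights $\hat g_y$.

If the available weight is zero, choose $t$. The induction below shows that this happens with probability zero. Let $T=\min\{n:X_n^*=t\}$, which is a randomized stopping time for $(X_n)$.

**Corollary.** *The process $(X_n^*)$ is a Markov chain with initial law $\nu^*$ and transition matrix $P^*$. Given $X_0^*,\dots,X_n^*$, the state $X_n$ has law $\pi_{X_n^*}$. The time $T$ is almost surely finite, and $X_T$ has law $\pi$ and is independent of $T$. Moreover $T$ is sharp:*

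$$
\Pr(T>n)=\max_x\Bigl(1-\frac{\nu P^n(x)}{\pi(x)}\Bigr).
$$

*Proof.* We prove the first two assertions by induction. At time $0$ they are the Lemma.

Condition on a history $X_0^*=y_0,\dots,X_n^*=y$ of positive probability, under which $X_n$ has law $\pi_y$. This history depends only on $X_0,\dots,X_n$ and on randomness independent of the chain. By the Markov property, $X_{n+1}$ therefore has conditional law $\pi_yP=\pi g_y$. By the Lemma, $X_{n+1}^*$ has conditional law $P^*(y,\cdot)$, and given also $X_{n+1}^*=z$, the state $X_{n+1}$ has law $\pi_z$. This completes the induction.

Since $X_n\le X_n^*$, the event $X_n=t$ implies $X_n^*=t$. So $T$ is almost surely finite, by irreducibility. The event $\{T=n\}$ is determined by $X_0^*,\dots,X_n^*$ and implies $X_n^*=t$. Hence

$$
\Pr(T=n,\,X_T=x)=\Pr(T=n)\,\pi(x).
$$

Finally, because $t$ is absorbing for the dual,

$$
\nu P^n(x)\ \ge\ \Pr(X_n=x,\,X_n^*=t)=\pi(x)\Pr(T\le n),
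$$

with equality at $x=t$. This proves sharpness. ∎

## 5. Example: the walk on the cube

Reading the hypotheses through (1) also shortens the main application in [1], where the dual is computed case by case from alternating sums.

Let $E$ be the subsets of $\{1,\dots,d\}$, ordered by inclusion. In one step the chain adds an absent element $i$ with probability $\alpha_i>0$, removes a present element $i$ with probability $\beta_i>0$, and otherwise stays put. Set $p_i=\alpha_i+\beta_i$, assume $\sum_ip_i\le1$, and start at $\varnothing$.

The chain is reversible for the product law under which $i$ is present with probability $\alpha_i/p_i$. Thus $\overleftarrow P=P$, $H(y)=\prod_{i\notin y}\beta_i/p_i$ and $g=\mathbf 1_{{\downarrow}\varnothing}/\pi(\varnothing)$.

The probability $P(x,{\downarrow}y)$ equals $1-\sum_{i\notin y}\alpha_i$ if $x\subseteq y$, equals $\beta_i$ if $x\setminus y=\{i\}$, and is zero otherwise. That is,

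$$
P(\cdot,{\downarrow}y)=\Bigl(1-\sum_{i\notin y}p_i\Bigr)\mathbf 1_{{\downarrow}y}+\sum_{i\notin y}\beta_i\,\mathbf 1_{{\downarrow}(y\cup\{i\})}.
$$

This is the expansion (1), and its weights are nonnegative. So the dual starts at $\varnothing$, and its only transitions are

$$
P^*(y,y\cup\{i\})=\beta_i\,\frac{H(y\cup\{i\})}{H(y)}=p_i\quad(i\notin y),\qquad P^*(y,y)=1-\sum_{i\notin y}p_i .
$$

This is the coupon collector chain found in [1]. No value of the Möbius function was needed.
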